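\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}
\newcommand{\Erg}{\mathscr{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Rate distortion dimension and mean dimension]
{Rate distortion dimension and the mean dimension of factors:
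an exact variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a variational principle between rate distortion theory and Gromov's
topological mean dimension which is an equality for every invertible dynamical
system and every distance of tame growth. The supremum of the lower rate
distortion dimensions of the ergodic measures equals the supremum of the mean
dimensions of the Lipschitz factors of the system, after it is multiplied by a
fixed auxiliary system which has no factor of positive mean dimension itself.
The supremum over measures stands outside the limit in the scale, and no marker
property or choice of distance is involved. We also show that a system has an
ergodic measure of infinite entropy if and only if the product of its square
with the two-shift has a factor of positive mean dimension.
\end{abstract}

\maketitle

\section{Introduction}

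\subsection{Main results}

In this paper a dynamical system is a compact metrizable space $\X$ with a
homeomorphism. We write $T$ for the homeomorphism of every system, and
$\Erg(\X)$ for the set of ergodic invariant probability measures. Logarithms are
to base $2$.

The classical variational principle attaches a number to each ergodic measure,
its entropy, and identifies the supremum of these numbers with a topological
quantity. We look for a statement of the same shape for \emph{mean dimension},
the invariant of Gromov \cite{Gromov} and Lindenstrauss--Weiss \cite{LW} which
measures the number of real parameters in an orbit per unit of time.

Lindenstrauss and Tsukamoto \cite{LT18} discovered that the measure theoretic
side should come from rate distortion theory. Let $d$ be a distance on $\X$ and
$\mu$ an invariant probability measure. The \textbf{rate distortion function}
$R_\mu(\varepsilon)$ is the infimum of $I(X;Y)/n$ over all $n\ge1$ and all
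random variables $X\in\X$ and $Y=(Y_0,\dots,Y_{n-1})\in\X^n$ such that $X$ has
law $\mu$ and
\[
 \mathbb{E}\Bigl(\frac1n\sum_{k=0}^{n-1}d(T^kX,Y_k)\Bigr)<\varepsilon .
\]
The \textbf{lower rate distortion dimension} of $\mu$ is
\[
 \lrdim(\mu,d)=\liminf_{\varepsilon\to0}
 \frac{R_\mu(\varepsilon)}{|\log\varepsilon|}.
\]
Let $\#(\X,d,\varepsilon)$ be the least number of open sets of diameter less
than $\varepsilon$ that cover $\X$. We use the following condition from
\cite{LT18}. Every compact metrizable space has a distance satisfying it.

\begin{condition}[Tame growth]\label{cond: tame}
$\varepsilon^a\log\#(\X,d,\varepsilon)\to0$ as $\varepsilon\to0$, for each $a>0$.
\end{condition}

Under this condition the main theorem of \cite{LT18} expresses the lower metric
mean dimension as
$\liminf_{\varepsilon\to0}\sup_\mu R_\mu(\varepsilon)/|\log\varepsilon|$.
The measure there depends on the scale, and the supremum cannot in general be
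moved outside the limit \cite[Example 1.4]{LT19}. With the supremum outside,
Lindenstrauss and Tsukamoto \cite{LT19} proved
\begin{equation}\label{eq: known}
 \mdim(\X)\le\mdim_{\mathrm H}(\X,d)\le
 \sup_{\mu\text{ invariant}}\lrdim(\mu,d),
\end{equation}
where $\mdim_{\mathrm H}$ is the mean Hausdorff dimension. Their double
variational principle says that, for systems with the marker property, these
become equalities for a suitably chosen $d$. (See Yang \cite{Yang} for the role
of ergodic measures in it.) Gutman, Pessil and Wang \cite{GPW} recently proved a
double variational principle for Meyerovitch's dynamical dimension. It needs no
marker property, but it also minimizes over distances. For a given distance,
Liu, Pessil, Shi and \'Spiewak \cite{LPSS} obtained an exact variational formula
for the mean Hausdorff dimension of full shifts.

This leaves a basic question. \emph{For an arbitrary system and a given
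distance, what does the supremum of the rate distortion dimensions measure?}
Mean Hausdorff dimension is not the answer:

\begin{proposition}\label{prop: example}
There is a dynamical system $\X$ with a distance $d$ satisfying
Condition~\ref{cond: tame} such that $\mdim_{\mathrm H}(\X,d)=0$ and
$\lrdim(\mu,d)=1$ for some $\mu\in\Erg(\X)$.
\end{proposition}

Classical dimension theory suggests another answer. Keleti, M\'ath\'e and
Zindulka \cite{KMZ}, using a theorem of Mendel and Naor \cite{MN}, showed that a
compact metric space of Hausdorff dimension greater than $k$ has a Lipschitz map
onto $[0,1]^k$. Up to rounding, Hausdorff dimension is therefore the largest
topological dimension of a Lipschitz image. One may hope that rate distortion
dimension is the largest mean dimension of a Lipschitz factor.

This hope meets the obstruction pointed out in \cite{LT18}. A uniquely ergodic
system has mean dimension zero \cite[Theorem 5.4]{LW}, and so do all its
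factors, while its rate distortion dimension can be positive
(Remark~\ref{rem: unique}). The following example shows a way around it.

\begin{example}\label{ex: difference}
Let $x$ be a Haar random point of $(\mathbb{R}/\Z)^\Z$. Almost surely its orbit
is equidistributed, so all typical points have the same statistics. Now fix any
sequence $y$. Then $x+y$ is Haar distributed as well. Hence \emph{every} $y$ is
the difference of two typical points. Two sources of randomness can produce all
sequences exactly, although one source cannot.
\end{example}

We therefore allow an auxiliary system $\Omega$. Set
\[
 d_\infty(x,x')=\sup_{n\in\Z}d(T^nx,T^nx').
\]
A factor map is a continuous equivariant surjection. We say that a factor map
$\pi:\X\times\Omega\to\Y$ is \textbf{Lipschitz over $\X$} if $\Y$ has a
compatible distance $\rho$ with
\[
 \rho\bigl(\pi(x,\omega),\pi(x',\omega)\bigr)\le d_\infty(x,x')
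 \qquad(x,x'\in\X,\ \omega\in\Omega).
\]
By equivariance this means that $\pi(\cdot,\omega)$ does not increase the uniform
distance between orbits. We define
\[
 \mdim_{\mathrm{Lip}}(\X,d\,;\Omega)=
 \sup\bigl\{\mdim(\Y)\,\big|\,
 \X\times\Omega\to\Y\text{ is Lipschitz over }\X\bigr\}.
\]
Let $\Sigma=\{0,1\}^\Z$ be the two-shift. Fix once and for all a uniquely ergodic
system $\W$ of infinite entropy. Such systems exist by the Jewett--Krieger
theorem \cite{Jewett,Krieger72}. Our main result is:

\begin{theorem}\label{thm: main}
Let $\X$ be a dynamical system with a distance $d$ satisfying
Condition~\ref{cond: tame}. Then
\begin{equation}\label{eq: main}
 \mdim_{\mathrm{Lip}}(\X,d\,;\W\times\Sigma)
 =\sup_{\mu\in\Erg(\X)}\lrdim(\mu,d).
\end{equation}
\end{theorem}

The left-hand side is defined by topological mean dimension, with no reference to
measures, entropy or covering numbers. Both sides may be infinite. When $\X$ is
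a point, the theorem says that every factor of $\W\times\Sigma$ has mean
dimension zero, so the auxiliary system has no dimension of its own to
contribute. The factor $\Y=\X$ gives
$\mdim(\X)\le\sup_{\mu\in\Erg(\X)}\lrdim(\mu,d)$, which is the inequality between
the two ends of \eqref{eq: known} with ergodic measures.

\subsection{Squares and infinite entropy}

A second copy of $\X$ can take the place of $\W$. We give $\X\times\X$ the
maximum distance, also written $d$.

\begin{theorem}\label{thm: square}
Let $\X$ be a dynamical system with a distance $d$ satisfying
Condition~\ref{cond: tame}. For every $\mu\in\Erg(\X)$,
\[
 \mdim_{\mathrm{Lip}}(\X\times\X,d\,;\Sigma)\ge\lrdim(\mu,d).
\]
If $\X$ is uniquely ergodic, then equality holds.
\end{theorem}

So even in the uniquely ergodic case the rate distortion dimension is recovered
exactly from mean dimension. The next result involves no distance at all.
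Lindenstrauss and Weiss \cite{LW} showed that positive mean dimension forces
infinite entropy, and the following can be read as a converse.

\begin{theorem}\label{thm: infinite entropy}
For a dynamical system $\X$ the following are equivalent.
\begin{enumerate}
\item Some ergodic measure on $\X$ has infinite entropy.
\item $\X\times\X\times\Sigma$ has a factor of positive mean dimension.
\item $\X\times\X\times\Sigma$ has factors of arbitrarily large mean dimension.
\end{enumerate}
\end{theorem}

\begin{remark}
These theorems concern a given distance, or no distance. They do not decide which
systems have a distance realizing their own mean dimension. The system $\W$
cannot be omitted from \eqref{eq: main} (Remark~\ref{rem: unique}). We do not
know whether $\Sigma$ can be omitted.
\end{remark}

\subsection{Ideas of the proofs and plan of the paper}

For the inequality $\le$ in \eqref{eq: main} we start from the general position
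argument of \cite[Theorem 4.2]{LW}. It shows that a system of mean dimension
greater than $s$ has an observable which can be made to agree with any given real
sequence in $s$ coordinates per unit of time. We apply this to \emph{periodic}
sequences approximating an i.i.d.\ process, and take a limit in the manner of
Misiurewicz \cite{Misiurewicz}. A uniquely ergodic system can share no
information with such a limit, so the information must come from $\X$.

For the inequality $\ge$ we extract $s$ almost uniform bits per unit of time from
$\X$ at each dyadic scale, and do the same with $\W$. We then combine the two
streams, block by block, into the binary digits of a real sequence. The tools
come from theoretical computer science: region growing \cite{LR}, the leftover
hash lemma \cite{ILL}, and two-source dispersers \cite{CG}. Almost uniform bits
are not enough, because mean dimension requires that every point of a cube be
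attained exactly. This is achieved with a counting lemma of Sauer--Shelah type,
a multivalued form of order shattering \cite{ARS}. We prove the versions that we
need.

Section~\ref{sec: prelim} compares rate distortion functions with entropies of
partitions. Sections~\ref{sec: upper} and~\ref{sec: lower} contain the two main
arguments, and Section~\ref{sec: proofs} deduces the theorems.
Proposition~\ref{prop: example} is proved in Section~\ref{sec: example}.

\section{Mean dimension, partitions and rate distortion}\label{sec: prelim}

For a finite open cover $\U$ of a system $\Y$, let $\mathcal D(\U)$ be the least
order of a finite open cover refining it. (The order is the maximal multiplicity
minus one.) For covers and partitions we write
$\U^N=\bigvee_{n=0}^{N-1}T^{-n}\U$. Then
\[
 \mdim(\Y)=\sup_\U\lim_{N\to\infty}\frac{\mathcal D(\U^N)}N,
\]
and by subadditivity the limit is also the infimum over $N$. We use two standard
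facts, both in \cite[Sections 2 and 3]{LW}.
\begin{enumerate}
\item[(D1)] If $\Y$ has a continuous map to a $q$-dimensional finite complex such
that each fiber lies in a member of $\U$, then $\mathcal D(\U)\le q$.
\item[(D2)] An open cover of $[0,1]^m$ in which no member meets two opposite
faces has order at least $m$.
\end{enumerate}

Partitions are finite and Borel. We write $h_\mu(\alpha)=\inf_NH_\mu(\alpha^N)/N$
and $H(p)=-p\log p-(1-p)\log(1-p)$. Standard facts about entropy can be found in
\cite{CT,Downarowicz}.

A \textbf{marked partition} is a partition $\alpha=\{C_1,\dots,C_r,C_*\}$ in which
$C_1,\dots,C_r$, called the \emph{cells}, are closed. It is
\textbf{$\delta$-separated} if points of different cells are at distance at least
$\delta$. By compactness every marked partition is $\delta$-separated for some
$\delta>0$. Comparisons like the next lemma also appear in \cite{GS}.

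\begin{lemma}\label{lem: Fano}
Let $\mu$ be an invariant probability measure on $\X$.
\begin{enumerate}
\item If the atoms of a partition $\beta$ have diameter less than $\varepsilon$,
then $R_\mu(\varepsilon)\le h_\mu(\beta)$.
\item Let $\alpha$ be a $\delta$-separated marked partition with $r$ cells. If
$e=\mu(C_*)+2\varepsilon/\delta$ is at most $1/2$, then
\[
 h_\mu(\alpha)\le R_\mu(\varepsilon)+H(e)+e\log(r+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a point in each atom and let $Y_k$ be the point chosen in the
atom of $T^kX$. Then $I(X;Y)\le H_\mu(\beta^n)$.

For (2), let $X,Y$ be as in the definition of $R_\mu(\varepsilon)$. At most one
cell is at distance less than $\delta/2$ from $Y_k$. Let $A_k$ be this cell, and
let $A_k=C_*$ if there is none. Then $T^kX\in A_k$ unless $T^kX\in C_*$ or
$d(T^kX,Y_k)\ge\delta/2$. By Markov's inequality the probability of error,
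averaged over $k$, is at most $e$. Fano's inequality, concavity of $H$ and the
data-processing inequality give
\[
 nh_\mu(\alpha)\le H_\mu(\alpha^n)\le I(X;Y)+n\bigl(H(e)+e\log(r+1)\bigr).
 \qedhere
\]
\end{proof}

The next lemma is the only use of Condition~\ref{cond: tame}.

\begin{lemma}\label{lem: partitions}
Suppose that $d$ satisfies Condition~\ref{cond: tame}. Let $\mu$ be an invariant
probability measure and $0<a<1$. For every sufficiently small $\varepsilon$ there
are an $\varepsilon^{1+a}$-separated marked partition $\alpha$ with
$\mu(C_*)\le\varepsilon^{a/2}$, and a partition $\beta$ with atoms of diameter
less than $\varepsilon$, such that
\begin{equation}\label{eq: sandwich}
 R_\mu(\varepsilon)\le h_\mu(\beta)\le h_\mu(\alpha)+1
 \le R_\mu(\varepsilon^{1+2a})+2 .
\end{equation}
\end{lemma}

\begin{proof}
Set $\delta=\varepsilon^{1+a}$, $r=\#(\X,d,\varepsilon/4)$ and
$m=\lfloor\varepsilon/(4\delta)\rfloor$. For small $\varepsilon$ we have
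$\log r\le\varepsilon^{-a/4}$ and $m\ge\varepsilon^{-a}/8$. Cover $\X$ by closed
balls $B(x_i,\varepsilon/4)$, $1\le i\le r$.

Put $F_1=\X$. Given the closed set $F_i$, consider
\[
 v(t)=\mu\bigl(F_i\cap B(x_i,t)\bigr)+1/r\in[1/r,2].
\]
One of the radii $t=\varepsilon/4+l\delta$, $0\le l<m$, satisfies
$v(t+\delta)\le(2r)^{1/m}v(t)$. With this radius set
\[
 C_i=F_i\cap B(x_i,t),\qquad F_{i+1}=\{x\in F_i\,|\,d(x,x_i)\ge t+\delta\}.
\]
The sets $C_i$ are closed, have diameter less than $\varepsilon$, and are at
distance at least $\delta$ from one another. Since $F_{r+1}=\emptyset$, the
complement $C_*$ of their union satisfies
\[
 \mu(C_*)\le\bigl((2r)^{1/m}-1\bigr)\sum_{i=1}^r\bigl(\mu(C_i)+1/r\bigr)
 =O(\varepsilon^{3a/4}).
\]
This defines $\alpha$. To obtain $\beta$, split $C_*$ into at most $r$ pieces
along the balls $B(x_i,\varepsilon/4)$. Then
$H_\mu(\beta|\alpha)\le\mu(C_*)\log r$ tends to zero. The outer inequalities of
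\eqref{eq: sandwich} follow from Lemma~\ref{lem: Fano}, where
$e\le\varepsilon^{a/2}+2\varepsilon^a$.
\end{proof}

\section{Mean dimension of factors forces entropy}\label{sec: upper}

In this section $d$ is any distance on $\X$, and $\W$ is any uniquely ergodic
system, possibly a point. Its invariant measure is $\nu$.

\begin{proposition}\label{prop: upper}
Let $\pi:\X\times\W\times\Sigma\to\Y$ be a factor map which is Lipschitz over
$\X$, and let $0<s<\mdim(\Y)$. There are $\mu\in\Erg(\X)$ and a constant $C$ such
that
\[
 h_\mu(\beta)\ge s|\log\varepsilon|-C
\]
whenever $0<\varepsilon<1$ and the atoms of the partition $\beta$ have diameter
at most $\varepsilon$.
\end{proposition}

\subsection{Matching a prescribed sequence}

Choose an open cover $\U=\{U_1,\dots,U_K\}$ of $\Y$ with $\mathcal D(\U^N)>sN$
for all $N$. Let $\rho$ be the distance on $\Y$ in the definition of a Lipschitz
factor. For small $c>0$ the Lipschitz functions
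\[
 F_i(y)=\min\bigl(1,\rho(y,\Y\setminus U_i)/c\bigr)
\]
satisfy $\max_iF_i=1$, and $F_i$ vanishes outside $U_i$.

\begin{claim}\label{claim: match}
For every $N$ and all numbers $t_{n,i}\in(0,1)$ $(0\le n<N,\ 1\le i\le K)$, there
is $y\in\Y$ such that $F_i(T^ny)=t_{n,i}$ for more than $sN$ pairs $(n,i)$.
\end{claim}

\begin{proof}
Let $q$ be the largest number of such equalities. By compactness there is
$\eta>0$ such that, for each $y$, at most $q$ pairs satisfy
$|F_i(T^ny)-t_{n,i}|\le\eta$. We may assume $\eta<t_{n,i}<1-\eta$. Let
$\chi_{n,i}:[0,1]\to[0,1]$ be continuous, equal to $0$ below $t_{n,i}-\eta$ and
equal to $1$ above $t_{n,i}+\eta$. The map
\[
 y\mapsto\bigl(\chi_{n,i}(F_i(T^ny))\bigr)_{n,i}
\]
takes values in the $q$-skeleton of $[0,1]^{KN}$. On a nonempty fiber, for each
$n$ some coordinate $(n,i)$ equals $1$, so the fiber lies in $T^{-n}U_i$. By (D1)
we get $q\ge\mathcal D(\U^N)>sN$.
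\end{proof}

\subsection{A joining in which $\W$ carries no information}

Let $\mathcal Z=\X\times\W\times\Sigma$, and let $\mathcal Q=([0,1]^K)^\Z$ with
the shift and the product Lebesgue measure $\mathcal L$. The function
\[
 m(z,t)=\bigl|\{i\,|\,F_i(\pi(z))=t_{0,i}\}\bigr|
\]
is upper semicontinuous on $\mathcal Z\times\mathcal Q$. For an integer $b\ge1$,
let $\tau_b$ be the partition of $\mathcal Q$ according to the subcube of side
$1/b$ containing $t_0$. Fix partitions $\gamma_1,\gamma_2,\dots$ of $\W$ with
$\nu$-null boundaries and diameters tending to zero. We regard partitions of a
coordinate space as partitions of the product.

\begin{claim}\label{claim: joining}
There is an ergodic measure $\lambda$ on $\mathcal Z\times\mathcal Q$ such that
$\int m\,d\lambda\ge s$ and
\begin{equation}\label{eq: no information}
 h_\lambda(\gamma_p\vee\tau_b)=h_\nu(\gamma_p)+K\log b\qquad(p,b\ge1).
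\end{equation}
\end{claim}

\begin{proof}
Take periodic points $t^{(l)}\in((0,1)^K)^\Z$ whose orbit measures converge to
$\mathcal L$. For example, take a de Bruijn sequence of order $l$ whose letters
are the centers of the subcubes of side $1/l$. By Claim~\ref{claim: match}, for
each $N$ there is $z\in\mathcal Z$ such that $m$ has average at least $s$ over
the first $N$ points of the orbit of $(z,t^{(l)})$. A limit of these empirical
measures is an invariant measure $\lambda_l$ with $\int m\,d\lambda_l\ge s$. Its
$\mathcal Q$-marginal is the orbit measure of $t^{(l)}$. Passing to a
subsequence, let $\lambda_l\to\lambda_\infty$. Then
$\int m\,d\lambda_\infty\ge s$, and the $\mathcal Q$-marginal of $\lambda_\infty$
is $\mathcal L$.

All these measures have $\W$-marginal $\nu$, and $h_{\lambda_l}(\tau_b)=0$. The
sequence $H_{\lambda_l}(\gamma_p^N|\tau_b^N)$ is subadditive in $N$. Hence for
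every $N$
\[
 h_\nu(\gamma_p)\le h_{\lambda_l}(\gamma_p\vee\tau_b)-h_{\lambda_l}(\tau_b)
 \le\frac1NH_{\lambda_l}(\gamma_p^N|\tau_b^N).
\]
The partitions involved have $\lambda_\infty$-null boundaries. Letting
$l\to\infty$ and then $N\to\infty$, we obtain
\[
 h_{\lambda_\infty}(\gamma_p\vee\tau_b)\ge h_\nu(\gamma_p)+K\log b .
\]

Almost every ergodic component $\lambda$ of $\lambda_\infty$ has marginals $\nu$
and $\mathcal L$, so it satisfies the inequality $\le$ in
\eqref{eq: no information}. The entropy of a partition is the integral of its
entropies over the ergodic components. Therefore almost every component satisfies
\eqref{eq: no information} for all $p$ and $b$. We choose one of them with
$\int m\,d\lambda\ge s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: upper}}

Let $\mu$ be the $\X$-marginal of $\lambda$. It is ergodic. Given $\varepsilon$
and $\beta$, put $b=\lfloor1/\varepsilon\rfloor$. By uniform continuity we can
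choose $\gamma=\gamma_p$ and a partition $\gamma'$ of $\Sigma$ so fine that, for
fixed $x$, each $F_i(\pi(x,w,\kappa))$ varies by at most $\varepsilon$ while $w$
and $\kappa$ stay in atoms of $\gamma$ and $\gamma'$. Let $\mathscr G$ be the
$\sigma$-algebra generated by $T^n(\beta\vee\gamma\vee\gamma')$, $n\in\Z$.

Two points in the same atom of $\mathscr G$ have $\X$-coordinates with
$d_\infty\le\varepsilon$. So on such an atom each $F_i\circ\pi$ varies by at most
$(1+1/c)\varepsilon$. Its values therefore meet at most $M$ intervals of the
$1/b$-grid, where $M$ depends only on $c$. Given $\mathscr G$, we can specify the
atom of $\tau_b$ by naming the set of $i$ with $F_i(\pi(z))=t_{0,i}$, one of $M$
intervals for each such $i$, and one of $b$ intervals for each other $i$. Thus
\[
 H_\lambda(\tau_b|\mathscr G)\le K+K\log M+(K-s)\log b .
\]
Since $h_\lambda(\gamma')\le1$, the equality \eqref{eq: no information} gives
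\begin{align*}
 h_\nu(\gamma)+K\log b
 &\le h_\lambda(\beta\vee\gamma\vee\gamma')+H_\lambda(\tau_b|\mathscr G)\\
 &\le h_\mu(\beta)+h_\nu(\gamma)+1+K+K\log M+(K-s)\log b .
\end{align*}
The term $h_\nu(\gamma)$ is finite and cancels. As
$\log b\ge|\log\varepsilon|-1$, the proposition follows. \qed

\section{Construction of factors from two sources}\label{sec: lower}

\begin{definition}
Let $s>0$. An \textbf{$s$-source} is a dynamical system $\X$ with a distance, an
ergodic measure $\mu$, marked partitions $\alpha_j$ $(j\ge1)$ and numbers
$0<p_j<1/4$, such that the set $C_*$ of $\alpha_j$ has measure at most $p_j$ and
\[
 h_\mu(\alpha_j)>sj,\qquad\sum_{j\ge1}H(2p_j)\le\frac1{10}.
\]
Choose $\delta_j>0$ such that $\alpha_j$ is $\delta_j$-separated. The source is
\textbf{Lipschitz} if these numbers can be chosen with
$\sum_j2^{-j}/\delta_j<\infty$.
\end{definition}

\begin{proposition}\label{prop: lower}
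Let $s$ be a positive dyadic rational, let $\X$ and $\X'$ be $s$-sources, and let
$0<s_0<s$. There is a factor map $\pi:\X\times\X'\times\Sigma\to\Y$ with
$\mdim(\Y)>s_0$. If the source $\X$ is Lipschitz, then $\pi$ is Lipschitz over
$\X$. If both sources are Lipschitz, then $\pi$ is Lipschitz over $\X\times\X'$.
\end{proposition}

Objects attached to $\X'$ are written with a prime. Choose $r=k/q\in(s_0,s)$,
where $k$ is an integer and $q$ is a power of $2$. Set $\theta=(s-r)/2$, and
choose $0<\eta\le1/20$ with
\begin{equation}\label{eq: eta}
 (1-4\eta/\theta)\,r>s_0 .
\end{equation}
Put $\eta_j=2^{-j}\eta$. We will choose an increasing sequence
$N_1<N_2<\cdots$ of powers of $2$. We always require that $q$ divide $N_j$, that
$sN_j$ and $\theta N_j$ be integers, and that $N_j\ge1/\eta_j$. Set
\[
 G_j=\{0,1\}^{sN_j},\qquad a_j=2^{(s-\theta)N_j}.
\]

\subsection{Dispersers}

\begin{lemma}\label{lem: disperser}
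If $N_j$ is sufficiently large, there is a map
$g_j:G_j\times G_j\to\{0,1\}^{rN_j}$ whose restriction to $A\times B$ is
surjective whenever $|A|,|B|\ge a_j$.
\end{lemma}

\begin{proof}
Choose $g_j$ uniformly at random. It suffices to consider $|A|=|B|=a_j$. The
probability that some value is missed on some such $A\times B$ is at most
\[
 2^{2a_jsN_j}\,2^{rN_j}\exp\bigl(-a_j^22^{-rN_j}\bigr)
 =2^{2a_jsN_j+rN_j}\exp\bigl(-a_j2^{\theta N_j}\bigr).
\]
This is less than $1$ for large $N_j$.
\end{proof}

\subsection{Extracting bits at every scale}

The \emph{name} of $x\in\X$ at level $j$ is the word of length $N_j$ which lists
the atoms of $\alpha_j$ containing $x,Tx,\dots,T^{N_j-1}x$. We write $*$ for the
letter $C_*$. The \emph{reduced name} is the name if it has at most $2p_jN_j$
stars, and is a special symbol $\bot$ otherwise. For a map $u_j$ from the set of
possible reduced names to $G_j$, let $\zeta_j(x)\in G_j$ be the image of the
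reduced name of $x$. For a multiple $N$ of $N_j$, set
\[
 \Xi_{j,N}(x)=\bigl(\zeta_i(T^{lN_i}x)\bigr)_{1\le i\le j,\ 0\le l<N/N_i}.
\]
This is a string of $sjN$ bits. For $j=0$ it is the empty string, and $N_0=1$.

\begin{lemma}\label{lem: hash}
The numbers $N_j$ and the maps $u_j,u_j'$ can be chosen so that
Lemma~\ref{lem: disperser} applies for every $j$ and
\begin{equation}\label{eq: hash}
 H_\mu(\Xi_{j,N})\ge(sj-\eta_1-\dots-\eta_j)N
\end{equation}
for every $j$ and every multiple $N$ of $N_j$, and likewise for $\X'$.
\end{lemma}

\begin{proof}
Suppose the choices have been made below level $j$. We show that every
sufficiently large power $N$ of $2$ can serve as $N_j$ for $\X$. The same then
holds for both sources at once.

Let $A(x)$ be the name of length $N$ with respect to $\alpha_j$, and write
$\Xi=\Xi_{j-1,N}$. Take $c>0$ with $h_\mu(\alpha_j)>sj+c$. By the
Shannon--McMillan--Breiman theorem, the set of $x$ with
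\[
 \mu\bigl(A=A(x)\bigr)\le2^{-(sj+c)N}
\]
has measure tending to $1$ as $N\to\infty$. Since $\Xi$ takes at most
$2^{s(j-1)N}$ values, the set of $x$ with
\[
 \mu\bigl(\Xi=\Xi(x)\bigr)\ge2^{-(s(j-1)+c)N}
\]
has measure at least $1-2^{-cN}$. Call $x$ \emph{good} if it satisfies both
inequalities and $A(x)$ has at most $2p_jN$ stars. By the ergodic theorem the
measure of the good set tends to $1$. A good point satisfies
$\mu(A=A(x)\,|\,\Xi=\Xi(x))\le2^{-sN}$.

Choose $u_j$ uniformly at random. Two different reduced names have the same image
with probability $2^{-sN}$. So for good $x$,
\[
 \mathbb E_{u_j}\,\mu\bigl(\zeta_j=\zeta_j(x)\,\big|\,\Xi=\Xi(x)\bigr)
 \le2\cdot2^{-sN}.
\]
Jensen's inequality gives
$\mathbb E_{u_j}H_\mu(\zeta_j|\Xi)\ge\mu(\text{good})(sN-1)$. For large $N$ we can
therefore fix $u_j$ with $H_\mu(\zeta_j|\Xi)\ge(s-\eta_j/2)N$. By the induction
hypothesis,
\begin{equation}\label{eq: one block}
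 H_\mu(\Xi_{j,N})\ge(sj-\eta_1-\dots-\eta_{j-1}-\eta_j/2)N .
\end{equation}

It remains to pass from one block to $L$ blocks. Let
$\xi=\alpha_1\vee\dots\vee\alpha_j$. For large $N$ we have
$H_\mu(\xi^N)\le(h_\mu(\xi)+\eta_j/2)N$. Let $B_l$ be the atom of $\xi^N$
containing $T^{lN}x$. Then $U_l=\Xi_{j,N}(T^{lN}x)$ is a function of $B_l$. By
the data-processing inequality,
\begin{align*}
 LH_\mu(\Xi_{j,N})-H_\mu(\Xi_{j,LN})
 &=\sum_{l<L}I(U_l;U_0,\dots,U_{l-1})\\
 &\le\sum_{l<L}I(B_l;B_0,\dots,B_{l-1})\\
 &=LH_\mu(\xi^N)-H_\mu(\xi^{LN})\le LN\eta_j/2 .
\end{align*}
Together with \eqref{eq: one block} this proves \eqref{eq: hash}.
\end{proof}

\subsection{From large entropy to exact control}

Let $V$ be a finite ordered set. For $v\in V$ let $G_v$ be a finite set and $a_v$
a positive integer. For $\A\subset\prod_{v\in V}G_v$ and $I\subset V$ we define
recursively what it means that $\A$ \textbf{branches on $I$}. If $V$ is empty, it
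means that $\A$ is nonempty. Otherwise let $v$ be the first element of $V$, and
let $\A_c\subset\prod_{w\ne v}G_w$ be the slice of $\A$ over $c\in G_v$. We
require that the number of $c$ for which $\A_c$ branches on $I\setminus\{v\}$ be
at least $a_v$ if $v\in I$, and at least $1$ if $v\notin I$.

Thus we can build an element of $\A$ one coordinate at a time, never getting
stuck, with at least $a_v$ options at each $v\in I$. The options depend on the
earlier choices, but the set $I$ does not.

\begin{lemma}\label{lem: branching}
We have
\[
 |\A|\le\sum_{I:\ \A\text{ branches on }I}\
 \prod_{v\in I}|G_v|\prod_{v\notin I}a_v .
\]
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being clear. Let $v$ be the
first element. For $I'\subset V\setminus\{v\}$, let $n(I')$ be the number of $c$
such that $\A_c$ branches on $I'$. Let $w(I')$ be the product in the statement,
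taken over $V\setminus\{v\}$. By induction,
\[
 |\A|=\sum_c|\A_c|\le\sum_{I'}n(I')w(I').
\]
If $n(I')\ge a_v$, then $\A$ branches on $I'\cup\{v\}$ and $n(I')\le|G_v|$. If
$1\le n(I')<a_v$, then $\A$ branches on $I'$ and $n(I')\le a_v$. In both cases
the summand is bounded by a term of the asserted sum, and different sets $I'$
use different terms.
\end{proof}

A \emph{$j$-block} is an interval $[lN_j,(l+1)N_j)$ of integers.

\begin{corollary}\label{cor: control}
For every $J$ there is a set $B_J\subset[0,N_J)$, which is a union of $1$-blocks
and has at most $(4\eta/\theta)N_J$ elements, with the following property.
Suppose that a word in $\{0,1\}^{rN_j}$ is prescribed for each $j\le J$ and each
$j$-block in $[0,N_J)$ which is not contained in $B_J$. Then there are $x\in\X$
and $x'\in\X'$ such that, for each of these blocks $[lN_j,(l+1)N_j)$,
\[
 g_j\bigl(\zeta_j(T^{lN_j}x),\zeta'_j(T^{lN_j}x')\bigr)
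\]
is the prescribed word.
\end{corollary}

\begin{proof}
Let $V$ be the set of $j$-blocks in $[0,N_J)$ for all $j\le J$, in any order. For
a $j$-block $v$ put $G_v=G_j$ and $a_v=a_j$, and write $|v|=N_j$. We have
$|V|=\sum_{j\le J}N_J/N_j\le\eta N_J$. Let $\A$ be the set of values of
$\Xi_{J,N_J}$. By \eqref{eq: hash} and Lemma~\ref{lem: branching}, $\A$ branches
on some $I$ satisfying
\[
 (sJ-\eta)N_J\le\log|\A|\le|V|+sJN_J-\theta\sum_{v\notin I}|v| .
\]
Hence $\sum_{v\notin I}|v|\le2\eta N_J/\theta$. In the same way we get $\A'$ and
$I'$. Let $B_J$ be the union of the blocks outside $I\cap I'$.

We now build elements of $\A$ and $\A'$ simultaneously, one coordinate at a time.
A block not contained in $B_J$ belongs to $I\cap I'$. At such a $j$-block there
are at least $a_j$ options on each side, and by Lemma~\ref{lem: disperser} some
pair of options gives the prescribed word. At the other blocks we take any
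options.
\end{proof}

\subsection{The role of the two-shift}

The functions $\zeta_j$ are not continuous, and the division of time into blocks
is not shift invariant. We use $\Sigma$ to supply the missing information.

A \emph{star pattern} at level $j$ for $\X$ is either a subset of $[0,N_j)$ with
at most $2p_jN_j$ elements, or the symbol $\bot$. A \emph{message} at level $j$
consists of a star pattern for $\X$, a star pattern for $\X'$ and, when $j=1$, a
switch which is on or off. There are at most $2^{N_jH(2p_j)}+1$ star patterns for
$\X$. So we can fix a surjection from $\{0,1\}^{b_j}$ onto the set of messages,
where
\[
 b_j\le N_j\bigl(H(2p_j)+H(2p'_j)\bigr)+5,\qquad
 \sum_j\frac{b_j}{N_j}\le\frac15+5\eta<\frac12 .
\]
Inductively choose pairwise disjoint sets $P_j\subset2\Z$ such that $P_j$ has
period $N_j$ and has $b_j$ points in each period.

Let $\Theta$ be a subshift of zero entropy with a factor map $o:\Theta\to\Z_2$
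onto the dyadic odometer, for example the period doubling subshift. Put
\[
 \mathcal K=\bigl\{(\vartheta,\omega)\in\Theta\times\{0,1\}^\Z\,\big|\,
 \omega_n=0\text{ whenever }n+o(\vartheta)\text{ is odd}\bigr\}.
\]
This subshift has entropy $1/2$ and no periodic points. Krieger's embedding
theorem \cite{Krieger82} implies that a subshift with no periodic points and with
entropy less than $\log m$ embeds into the full shift on $m$ symbols. So we may
regard $\mathcal K$ as a subsystem of $\Sigma$.

Let $\kappa=(\vartheta,\omega)\in\mathcal K$. The \emph{$j$-blocks of $\kappa$}
are the intervals on which $n+o(\vartheta)$ modulo $N_j$ runs from $0$ to
$N_j-1$. Each of them carries a message, read from the $b_j$ bits $\omega_n$ with
$n+o(\vartheta)\in P_j$. These data are equivariant and depend continuously on
$\kappa$. When $o(\vartheta)=0$, the blocks of $\kappa$ are the blocks defined
earlier. Their messages can be prescribed arbitrarily, at all levels at once.

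\subsection{The factor map}

Fix $j$ and a star pattern $E\ne\bot$ for $\X$. Consider the points $x$ such that
$T^nx$ lies in a cell of $\alpha_j$ for every $n\in[0,N_j)\setminus E$. To such a
point associate the word which lists these cells and has stars on $E$. For
$c\in G_j$, let $D_{E,c}$ be the set of these points whose word is mapped to $c$
by $u_j$. For $E=\bot$, let $D_{E,c}$ be $\X$ if $c=u_j(\bot)$, and empty
otherwise.

For $c\ne\tilde c$, the sets $D_{E,c}$ and $D_{E,\tilde c}$ are at distance at
least $\delta_j$ with respect to
$d_{N_j}(x,\tilde x)=\max_{0\le n<N_j}d(T^nx,T^n\tilde x)$. Define
\[
 \psi_{E,c}(x)=\max\bigl(0,\,1-2d_{N_j}(x,D_{E,c})/\delta_j\bigr),
\]
with $\psi_{E,c}=0$ if $D_{E,c}$ is empty. For given $E$ and $x$, at most one of
these numbers is nonzero. Hence
\[
 \Phi_{j,E,E'}(x,x')=\sum_{c,c'\in G_j}\psi_{E,c}(x)\,\psi'_{E',c'}(x')\,g_j(c,c')
\]
is a continuous map into $[0,1]^{rN_j}$. In the maximum norm it is
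$4/\delta_j$-Lipschitz in $x$ with respect to $d_\infty$, and
$4/\delta'_j$-Lipschitz in $x'$. If $E$ and $E'$ are the star patterns of the
reduced names of $x$ and $x'$, then
\begin{equation}\label{eq: correct}
 \Phi_{j,E,E'}(x,x')=g_j\bigl(\zeta_j(x),\zeta'_j(x')\bigr).
\end{equation}
Since $rN_j=kN_j/q$, we can regard a point of $[0,1]^{rN_j}$ as a list of vectors
in $[0,1]^k$, indexed by the multiples of $q$ in $[0,N_j)$.

We define $\varphi_j:\X\times\X'\times\mathcal K\to[0,1]^k$ as follows. Let
$[-n,-n+N_j)$ be the $j$-block of $\kappa$ containing $0$, and let $E,E'$ be the
star patterns in its message. Suppose that $q$ divides $n$ and that the $1$-block
of $\kappa$ containing $0$ has its switch on. Then $\varphi_j(x,x',\kappa)$ is
the vector with index $n$ in $\Phi_{j,E,E'}(T^{-n}x,T^{-n}x')$. In all other
cases it is zero. The function
\[
 f=\sum_{j\ge1}2^{-j}\varphi_j:\ \X\times\X'\times\mathcal K\to[0,1]^k
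\]
is continuous. A nonempty closed subset of a Cantor set is a retract of it.
Composing with a retraction $\Sigma\to\mathcal K$, which need not be equivariant,
we extend $f$ to $\X\times\X'\times\Sigma$. Set
\[
 \pi(z)=\bigl(f(T^nz)\bigr)_{n\in\Z},\qquad
 \Y=\pi(\X\times\X'\times\Sigma)\subset([0,1]^k)^\Z .
\]
Give $\Y$ the distance $\rho(y,\tilde y)=\sup_n2^{-|n|}|y_n-\tilde y_n|_\infty$.
With respect to $d_\infty$ and $\rho$, the map $\pi$ is Lipschitz in $x$ with
constant $4\sum_j2^{-j}/\delta_j$, and similarly in $x'$. After rescaling $\rho$,
this gives the Lipschitz assertions of Proposition~\ref{prop: lower}.

\subsection{Completion of the proof of Proposition~\ref{prop: lower}}

\begin{claim}\label{claim: cube}
For each $L\in\{N_1,N_2,\dots\}$ there is a set $S\subset[0,L)$ with
$|S|\ge(1-4\eta/\theta)L/q$ such that $\Y$ contains the cube
\[
 Q_S=\bigl\{y\in([0,1]^k)^\Z\,\big|\,y_n=0\text{ for all }n\notin S\bigr\}.
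\]
\end{claim}

\begin{proof}
Let $N_J\ge L$, and take $B_J$ from Corollary~\ref{cor: control}. Some interval
$[lL,(l+1)L)\subset[0,N_J)$ contains at most $(4\eta/\theta)L$ points of $B_J$.
Let $S_J'$ be the set of multiples of $q$ in this interval which are outside
$B_J$. Since $B_J$ is a union of $1$-blocks,
$|S_J'|\ge(1-4\eta/\theta)L/q$.

Let $y\in Q_{S'_J}$, and choose binary expansions
$y_n=\sum_j2^{-j}y_n^{(j)}$ with $y_n^{(j)}\in\{0,1\}^k$. Apply
Corollary~\ref{cor: control}, prescribing for a $j$-block the list of the
$y_n^{(j)}$ over the multiples $n$ of $q$ in that block. We obtain $x$ and $x'$.
Choose $\kappa\in\mathcal K$ with $o(\vartheta)=0$ whose messages contain the
true star patterns of $x$ and $x'$ on all blocks. Turn on the switches of exactly
the $1$-blocks that meet $S'_J$.

Then $\pi(x,x',\kappa)$ vanishes outside $S'_J$. For $n\in S'_J$ and $j\le J$,
the $j$-block containing $n$ is not contained in $B_J$. So \eqref{eq: correct}
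gives $\varphi_j(T^n(x,x',\kappa))=y_n^{(j)}$. Hence every coordinate of
$\pi(x,x',\kappa)$ is within $2^{-J}$ of the corresponding coordinate of $y$.

Put $S_J=S'_J-lL\subset[0,L)$. Since $\Y$ is shift invariant, every point of
$Q_{S_J}$ is within $2^{-J}$ of $\Y$. Some set $S$ equals $S_J$ for infinitely
many $J$. Since $\Y$ is closed, it contains $Q_S$.
\end{proof}

Let $\U$ be a finite open cover of $\Y$ by sets of $\rho$-diameter less than $1$.
No member of $\U^L$ meets two opposite faces of $Q_S$. By (D2) we have
$\mathcal D(\U^L)\ge k|S|\ge(1-4\eta/\theta)rL$. Letting $L\to\infty$ and using
\eqref{eq: eta}, we get $\mdim(\Y)>s_0$. This proves
Proposition~\ref{prop: lower}. \qed

\section{Proofs of Theorems \ref{thm: main}, \ref{thm: square} and
\ref{thm: infinite entropy}}\label{sec: proofs}

\begin{lemma}\label{lem: sources}
Let $\mu\in\Erg(\X)$ and $s>0$.
\begin{enumerate}
\item If $d$ satisfies Condition~\ref{cond: tame} and $s<\lrdim(\mu,d)$, then
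$(\X,\mu)$ can be made a Lipschitz $s$-source.
\item If $\mu$ has infinite entropy, then $(\X,\mu)$ can be made an $s$-source.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0<a<1$ with $(1+2a)s<\lrdim(\mu,d)$. For a large integer $j_0$ set
\[
 \varepsilon_j=2^{-(j+j_0)/(1+2a)},\qquad
 \delta_j=\varepsilon_j^{1+a},\qquad p_j=\varepsilon_j^{a/2}.
\]
Let $\alpha_j$ be given by Lemma~\ref{lem: partitions} at the scale
$\varepsilon_j$. If $j_0$ is large, then
$h_\mu(\alpha_j)\ge R_\mu(\varepsilon_j)-1>sj$ for all $j$, and the conditions on
$p_j$ hold. The series $\sum_j2^{-j}/\delta_j$ converges because $1+a<1+2a$.

(2) Fix any admissible sequence $p_j$. Take a partition $\beta_j$ with
$h_\mu(\beta_j)>sj+1$. By regularity of $\mu$ we can choose closed subsets of its
atoms as the cells of $\alpha_j$, in such a way that $\mu(C_*)\le p_j$ and
$H_\mu(\beta_j|\alpha_j)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
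Let $\Y$ be a factor of $\X\times\W\times\Sigma$ which is Lipschitz over $\X$, and
let $0<s<\mdim(\Y)$. Take $\mu$ from Proposition~\ref{prop: upper}. By
\eqref{eq: sandwich}, for each $0<a<1$ and all small $\varepsilon$,
\[
 R_\mu(\varepsilon^{1+2a})\ge s|\log\varepsilon|-C-2 .
\]
So $\lrdim(\mu,d)\ge s/(1+2a)$. Letting $a\to0$ proves the inequality $\le$ in
\eqref{eq: main}. This part uses only the unique ergodicity of $\W$.

Conversely, let $\mu\in\Erg(\X)$, and let $0<s_0<s<\lrdim(\mu,d)$ with $s$ dyadic.
By Lemma~\ref{lem: sources}, $\X$ is a Lipschitz $s$-source and $\W$ is an
$s$-source. Proposition~\ref{prop: lower} gives a factor which is Lipschitz over
$\X$ and has mean dimension greater than $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: square}]
For the inequality, apply Proposition~\ref{prop: lower} to two copies of the
Lipschitz source of Lemma~\ref{lem: sources}(1). Now suppose that $\X$ is uniquely
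ergodic. A factor map which is Lipschitz over $\X\times\X$ is Lipschitz over the
first copy. The first half of the preceding proof, with the second copy in the
role of $\W$, gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: infinite entropy}]
The implication (1)$\Rightarrow$(3) follows from Lemma~\ref{lem: sources}(2) and
Proposition~\ref{prop: lower}, and (3)$\Rightarrow$(2) is trivial. Assume (2),
and let $\pi:\X\times\X\times\Sigma\to\Y$ be a factor map with $\mdim(\Y)>0$.
Choose distances $d$ on $\X\times\X$ and $\rho$ on $\Y$. Then $\pi$ is Lipschitz
over $\X\times\X$ for the compatible distance
\[
 d(z,z')+\max_{\kappa\in\Sigma}\rho\bigl(\pi(z,\kappa),\pi(z',\kappa)\bigr).
\]
Proposition~\ref{prop: upper}, with $\W$ a point, gives an ergodic measure of
infinite entropy on $\X\times\X$. Its two marginals are ergodic, and at least one
of them has infinite entropy.
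\end{proof}

\begin{remark}\label{rem: unique}
Apply Proposition~\ref{prop: upper} with a point as the first system. It shows
that if $\X$ is uniquely ergodic, then every factor of $\X\times\Sigma$ has mean
dimension zero. To see that $\W$ cannot be omitted from \eqref{eq: main}, it
remains to find a uniquely ergodic system with positive rate distortion dimension.

Let $(\X,\mu)$ be a minimal, uniquely ergodic, zero dimensional system of
infinite entropy. Refining a partition by one clopen set raises its entropy by at
most $1$. So there are clopen partitions $\alpha_j$ with
$j\le h_\mu(\alpha_j)<j+1$. The subshift generated by $\alpha_j$ has the same
topological entropy and no periodic points. By Krieger's embedding theorem we may
therefore assume $|\alpha_j|\le2^{j+1}$. Take a distance satisfying
Condition~\ref{cond: tame}, and add to it the function
\[
 \sup\{2^{-j}\,|\,x\text{ and }x'\text{ lie in different atoms of }\alpha_j\},
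\]
with $\sup\emptyset=0$. The resulting distance $d$ still satisfies
Condition~\ref{cond: tame}, and $\alpha_j$ is $2^{-j}$-separated.
Lemma~\ref{lem: Fano}(2) gives $R_\mu(2^{-j}/j^2)\ge j-o(1)$. Hence
$\lrdim(\mu,d)\ge1$.
\end{remark}

\section{Proof of Proposition \ref{prop: example}}\label{sec: example}

Mean Hausdorff dimension \cite{LT19} is defined as
\[
 \mdim_{\mathrm H}(\X,d)=\lim_{\varepsilon\to0}\limsup_{N\to\infty}
 \frac{\dim_{\mathrm H}(\X,d_N,\varepsilon)}N ,
\]
where $\dim_{\mathrm H}(\X,d_N,\varepsilon)$, the Hausdorff dimension at scale
$\varepsilon$, is at most the Hausdorff dimension of $(\X,d_N)$. It is enough to
make the latter zero for every $N$. In our system each scale is silent for a
small fraction of the time, but at every time some very fine scale is silent.

Let $\ell_j=2^{2^j}$. For $i\ge1$ set $J_i=\{j\,|\,2^i\le j<2^{i+1}\}$ and
$M_i=\ell_{2^{i+1}}$. For $j=2^i+t\in J_i$ define
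\[
 Q_j=[tM_i,(t+2)M_i)+2^iM_i\Z\subset\Z .
\]
This set has density $2^{1-i}$, and its period is a power of $2$. Every interval
of at most $M_i$ integers lies in $Q_j$ for some $j\in J_i$. Let $\X$ be the set
of $(o,x)\in\Z_2\times\{0,1\}^{\Z\times\mathbb N}$ such that, for all $j\ge2$,
\[
 x_{n,l}=0\quad\text{whenever}\quad
 \ell_{j-1}<l\le\ell_j\ \text{ and }\ o+n\in Q_j .
\]
The map $T$ adds $1$ to $o$ and shifts the index $n$.

For $\ell\ge1$ put $w=\lfloor\ell^{1/4}\rfloor$. Let $\alpha_\ell$ be the clopen
partition determined by $o\bmod2^w$ and the bits $x_{n,l}$ with $|n|\le w$ and
$l\le\ell$. Define the distance between two different points to be $2^{-\ell}$,
where $\ell$ is the least index such that $\alpha_\ell$ separates them. Since
$\log|\alpha_\ell|=O(\ell^{5/4})$, Condition~\ref{cond: tame} holds.

\begin{claim}
For every $N$ the space $(\X,d_N)$ has Hausdorff dimension zero.
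\end{claim}

\begin{proof}
Let $i$ be large. For each $(o,x)$ there is $j\in J_i$ such that $o+n\in Q_j$ for
all $n$ with $-\ell_j^{1/4}\le n\le N+\ell_j^{1/4}$. In this window the bits with
$\ell_j^{1/2}<l\le\ell_j$ vanish. So the points for which a given $j$ works lie
in at most $2^{O(\ell_j^{3/4})}$ atoms of $\alpha_{\ell_j}^N$, with a constant
depending only on $N$. These atoms have $d_N$-diameter less than $2^{-\ell_j}$.
For every $s>0$,
\[
 \sum_{j\in J_i}2^{O(\ell_j^{3/4})}2^{-s\ell_j}\to0\qquad(i\to\infty).\qedhere
\]
\end{proof}

Let $\mu$ be the measure under which $o$ is Haar distributed and, given $o$, the
unconstrained bits are independent and fair. It is a factor of the product of the
odometer with a Bernoulli shift, so it is ergodic. The densities of the sets
$Q_j$ tend to zero, and the odometer has zero entropy. Hence
$h_\mu(\alpha_\ell)=\ell-o(\ell)$. The partition $\alpha_\ell$ is
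$2^{-\ell}$-separated, and its atoms have diameter less than $2^{-\ell}$.
Lemma~\ref{lem: Fano} gives
\[
 R_\mu(2^{-\ell})\le h_\mu(\alpha_\ell)\le R_\mu(2^{-\ell}/\ell^2)+o(1).
\]
Therefore $R_\mu(\varepsilon)/|\log\varepsilon|\to1$. \qed

\end{document}
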